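# A short proof of the Harks–Klimm–Peis theorems on polymatroid sensitivity and equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harks, Klimm and Peis proved that the optimum of a regular separable convex problem over an integral polymatroid can be restored by one elementary step after each unit change of the parameters. They deduced that polymatroid games have pure Nash equilibria. We give short, self-contained proofs of both theorems. The first follows from one cycle of four inequalities. The second follows by applying the first in an ascending process, with no potential function and no analysis of best-response dynamics. This process finds an equilibrium in at most $n^2\delta^2$ elementary steps, compared with their bound of $n^2m\delta^3$, where $n$ is the number of players, $m$ the number of resources and $\delta$ the largest demand.

## 1. The theorems

Let $\mathbb N=\{0,1,2,\dots\}$ and let $E$ be a set of $m\ge1$ elements. Write $\chi_e$ for the unit vector of $e\in E$, and $x(U)=\sum_{e\in U}x_e$. Vectors are compared coordinatewise.

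Let $f:2^E\to\mathbb N$ be an integral polymatroid rank function, that is, a monotone submodular function with $f(\emptyset)=0$. Put

$$P_f=\{x\in\mathbb N^E: x(U)\le f(U)\text{ for all }U\subseteq E\},\qquad B_f(d)=\{x\in P_f:x(E)=d\}.$$

A demand $d\in\mathbb N$ is *feasible* if $B_f(d)\neq\emptyset$. Any demand smaller than a feasible one is feasible, because units can be removed.

For a cost function $C:\mathbb N\times\mathbb N\to\mathbb R$, we denote the marginal cost of the $k$-th unit by the corresponding lower-case letter:

$$c(k,t)=C(k;t)-C(k-1;t)\qquad(k\ge1,\ t\ge0).$$

The function $C$ is *regular* if

$$c(k,t)\le c(k,t+1)\le c(k+1,t)\qquad(k\ge1,\ t\ge0).\tag{R}$$

Given regular functions $C_e$ for $e\in E$, a parameter $t\in\mathbb N^E$ and a feasible $d$, let $\operatorname{Opt}(t,d)$ be the set of minimizers of $\sum_e C_e(x_e;t_e)$ over $B_f(d)$. An *elementary step* adds one unit to a vector, removes one unit, or moves at most one unit between two coordinates.

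**Theorem A (sensitivity).** *Let $t,t'\in\mathbb N^E$ and let $d,d'$ be feasible. From every $x\in\operatorname{Opt}(t,d)$, some $y\in\operatorname{Opt}(t',d')$ can be computed by at most $\|t-t'\|_1+|d-d'|$ elementary steps, and it satisfies*

$$\|x-y\|_1\le2\|t-t'\|_1+|d-d'|.$$

In a *polymatroid game*, each player $i\in\{1,\dots,n\}$ has a rank function $f_i$, a feasible demand $d_i$ and regular cost functions $C_{i,e}$ for $e\in E$. She chooses $x_i\in B_{f_i}(d_i)$ and pays

$$\sum_{e\in E}C_{i,e}\Big(x_{i,e};\ \sum_{j\ne i}x_{j,e}\Big).$$

A profile is a *pure Nash equilibrium* if no player can lower her cost by changing her own vector. Put $D=\sum_i d_i$ and $\delta=\max_i d_i$.

**Theorem B (equilibria).** *Every polymatroid game has a pure Nash equilibrium. One can be computed with at most $D^2\le n^2\delta^2$ elementary steps.*

### Previous results

Theorem A is due to Harks, Klimm and Peis [7, Theorems 3.2, 3.4, 3.5 and Corollary 3.6]. So is Theorem B, with the bound $n^2m\delta^3$ for their algorithm [7, Theorem 5.1 and Corollary 5.2]. Their existence theorem generalizes results of Milchtaich [10], Ackermann, Röglin and Vöcking [1], and Tran-Thanh et al. [15].

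Their proofs run as follows.

- **Sensitivity.** For an increase of one $t_e$, they construct a candidate and verify the local optimality criterion from [3]. This takes three cases, the last of which needs two uncrossing arguments. An increase of $d$ has a separate proof, and the two decreases are left as analogous. The less general conference version [6] uses a reduction to matroids, the greedy algorithm and uncrossing.
- **Equilibria.** They insert the demand unit by unit and restore equilibrium by best responses after each insertion. To prove termination, they label the units and show that a sorted vector of modified marginal costs decreases lexicographically.

Takazawa [14] later studied equilibria and sensitivity for generalized cost models in connection with discrete convexity. For affine latencies, polynomial-time scaling algorithms were given by Harks and Timmermans [8] for singleton games and by Harks [5] for polymatroids. Both use the algorithm of [7] as a subroutine.

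I know of no simpler earlier proof of Theorem A or B. The comparison above, and the theorem numbers, refer to the arXiv versions of [6, 7]. I have not examined the proofs in [14].

### What is new

1. We prove first, and directly, that the *load* $x+t$ of an optimal solution is monotone in $(t,d)$ (Lemma 2). One argument then covers all four kinds of parameter change. It uses no criterion for global optimality, no greedy algorithm and no reduction to matroids.
2. We obtain Theorem B by applying the sensitivity result to a slowed-down version of the costs. The resulting process only increases bounded counters, so termination is immediate.
3. The same counters give the bound $D^2$, which improves the bound of [7] by a factor of at least $m\delta$.

Lemma 1 is a standard simultaneous exchange property; see [2] for matroids and [11, 12] for polymatroids. We include its proof, so that neither theorem relies on a cited result. Applying an exchange to a nearest optimal solution is a standard device of discrete convex analysis [11, 13]. The ascending process is modelled on the salary adjustment process of Kelso and Crawford [9]. Evaluating a unit at the current load or at that load plus one also occurs in [1, 7].

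The complementary counterexamples for non-polymatroids in [7, Section 6] are not treated here.

## 2. Proof of Theorem A

Regularity is equivalent to the following monotonicity:

$$c(k,t)\le c(k',t')\quad\text{whenever }k\le k'\text{ and }k+t\le k'+t'.\tag{M}$$

Clearly (M) implies (R). Conversely, (R) makes $c$ nondecreasing in each argument, which gives (M) when $t\le t'$. When $t>t'$, it gives $c(k,t)\le c(k+t-t',t')\le c(k',t')$.

**Lemma 1 (exchange).** *Let $x,y\in P_f$ with $x(E)\le y(E)$, and let $x_a>y_a$. Then there is $b$ with $x_b<y_b$ such that $x-\chi_a+\chi_b$ and $y+\chi_a-\chi_b$ both lie in $P_f$.*

*Proof.* For $z\in P_f$, call a set $U$ *$z$-tight* if $z(U)=f(U)$. If $U$ and $V$ are $z$-tight, then so are $U\cup V$ and $U\cap V$, because

$$f(U\cup V)+f(U\cap V)\le f(U)+f(V)=z(U\cup V)+z(U\cap V).$$

Let $T$ be the largest $x$-tight set not containing $a$. Let $S$ be the smallest $y$-tight set containing $a$, or $S=E$ if there is none. We claim that

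$$x(S\setminus T)\le y(S\setminus T).$$

If $S=E$, this follows from $x(E)\le y(E)$ and $x(T)=f(T)\ge y(T)$. Otherwise it follows by rearranging

$$x(S\cup T)+y(S\cap T)\le f(S\cup T)+f(S\cap T)\le f(T)+f(S)=x(T)+y(S).$$

Since $a\in S\setminus T$ and $x_a>y_a$, some $b\in S\setminus T$ has $x_b<y_b$.

Both exchanged vectors are nonnegative. The first could violate only the constraint of an $x$-tight set containing $b$ but not $a$, and there is no such set since $b\notin T$. The second could violate only the constraint of a $y$-tight set containing $a$ but not $b$, and there is no such set since $b\in S$. ∎

**Lemma 2 (loads are monotone).** *Let $t\le t'$, and let $d\le d'$ be feasible. Given either one of $x\in\operatorname{Opt}(t,d)$ and $y\in\operatorname{Opt}(t',d')$, the other can be chosen so that*

$$x+t\le y+t'.$$

*Proof.* Choose the other optimal solution so that $\|x-y\|_1$ is as small as possible. Suppose that $x_a+t_a>y_a+t'_a$ for some $a$. Then $x_a>y_a$. With $b$ from Lemma 1, we have

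$$c_a(x_a,t_a)\ \le\ c_b(x_b+1,t_b)\ \le\ c_b(y_b,t'_b)\ \le\ c_a(y_a+1,t'_a)\ \le\ c_a(x_a,t_a).$$

The first inequality holds because $x-\chi_a+\chi_b$ is no cheaper than $x$ at parameter $t$. The third holds because $y+\chi_a-\chi_b$ is no cheaper than $y$ at parameter $t'$. The second and fourth are instances of (M).

Hence all four are equalities, so $x-\chi_a+\chi_b\in\operatorname{Opt}(t,d)$ and $y+\chi_a-\chi_b\in\operatorname{Opt}(t',d')$. The former is closer to $y$ than $x$ is, and the latter is closer to $x$ than $y$ is. This contradicts our choice. ∎

*Proof of Theorem A.* First suppose that a single parameter changes by one. Lemma 2 gives a new optimal solution $y$ satisfying the inequality in the second column below. The two sides of that inequality are integer vectors whose coordinate sums differ by exactly one. So $y$ has the form in the third column for some $g\in E$, where $g=e$ is allowed.

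| Change | Lemma 2 gives | Form of $y$ |
|---|---|---|
| $t\to t+\chi_e$ | $y\ge x-\chi_e$ | $x-\chi_e+\chi_g$ |
| $t\to t-\chi_e$ | $y\le x+\chi_e$ | $x+\chi_e-\chi_g$ |
| $d\to d+1$ | $y\ge x$ | $x+\chi_g$ |
| $d\to d-1$ | $y\le x$ | $x-\chi_g$ |

Thus any cheapest feasible vector among these $m$ candidates is optimal for the new parameters.

In general, pass from $(t,d)$ to $(t',d')$ by $\|t-t'\|_1+|d-d'|$ unit changes. All intermediate demands are feasible. Each change takes one elementary step, of $L_1$-length at most $2$ for a change of $t$ and of length $1$ for a change of $d$. ∎

The first row also gives the explicit rule of [7, Theorem 3.2]. At the new parameter, a feasible move from $e$ to $g\ne e$ changes the cost by $c_g(x_g+1,t_g)-c_e(x_e,t_e+1)$. So it suffices to compare $x$ with a feasible move minimizing $c_g(x_g+1,t_g)$, if there is one.

## 3. Proof of Theorem B

We raise a lower estimate $L$ of the resource loads until it is exact. Each player prices each of her possible units on $e$ as if the total load were $L_e$ or $L_e+1$. These prices are raised one unit at a time, so that the actual load never falls below the estimate.

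Discard all players with $d_i=0$.

**Auxiliary costs.** For $k\ge1$ and $\ell\ge0$, put

$$\mu_{i,e}(k,\ell)=c_{i,e}\big(k,\max\{\ell-k,0\}\big).$$

Then $c_{i,e}(k,t)=\mu_{i,e}(k,k+t)$. Since $k+\max\{\ell-k,0\}=\max\{k,\ell\}$, property (M) shows that $\mu_{i,e}$ is nondecreasing in both arguments. For $p\in\mathbb N$, define

$$\hat c_{i,e}(k,p)=\mu_{i,e}\Big(k,\Big\lceil\frac{k+p}{d_i}\Big\rceil\Big),\qquad \hat C_{i,e}(k;p)=\sum_{j=1}^k\hat c_{i,e}(j,p).$$

As $\hat c_{i,e}(k,p)$ is a nondecreasing function of $k$ and $k+p$, it satisfies (M). So the auxiliary costs $\hat C_{i,e}$ are regular, and Section 2 applies to them.

**The process.** We maintain vectors $L,p_1,\dots,p_n\in\mathbb N^E$ and strategies $x_1,\dots,x_n$, with total load $X=\sum_i x_i$, such that:

- **(a)** each $x_i$ minimizes $\sum_e\hat C_{i,e}(x_{i,e};p_{i,e})$ over $B_{f_i}(d_i)$;
- **(b)** $d_i(L_e-1)\le p_{i,e}\le d_iL_e$ for all $i$ and $e$;
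- **(c)** $L\le X$.

Start with $L=p_1=\dots=p_n=0$ and strategies satisfying (a). While some $e$ has $L_e<X_e$, pick such an $e$ and do the following.

> If $p_{i,e}<d_iL_e$ for some player $i$, increase this $p_{i,e}$ by one and restore (a) by moving at most one unit of $x_i$ away from $e$. Otherwise, increase $L_e$ by one.

The first operation is possible by the first row of the table, and it preserves (b). It lowers $X_e$ by at most one and lowers no other load, so it preserves (c). The second operation clearly preserves (a) and (c). It also preserves (b), since afterwards $p_{i,e}=d_i(L_e-1)$ for all $i$.

Every iteration increases a coordinate of $L$ or of some $p_i$. These coordinates are bounded, by (b), (c) and $X(E)=D$. So the process stops, and then $L=X$.

**The final profile is an equilibrium.** Fix a player $i$, and let $t=L-x_i$ be the load of the other players. The true marginal cost of her $k$-th unit on $e$ is

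$$c_{i,e}(k,t_e)=\mu_{i,e}(k,\ L_e+k-x_{i,e}).$$

For $1\le k\le d_i$, condition (b) gives $\lceil(k+p_{i,e})/d_i\rceil\in\{L_e,L_e+1\}$. By monotonicity of $\mu_{i,e}$,

$$
\begin{aligned}
c_{i,e}(k,t_e)&\le\mu_{i,e}(k,L_e)\le\hat c_{i,e}(k,p_{i,e})&&\text{for }1\le k\le x_{i,e},\\
c_{i,e}(k,t_e)&\ge\mu_{i,e}(k,L_e+1)\ge\hat c_{i,e}(k,p_{i,e})&&\text{for }x_{i,e}<k\le d_i.
\end{aligned}
$$

So in a deviation to any $y\in B_{f_i}(d_i)$, each unit she drops saves at most its auxiliary cost, and each unit she adds costs at least its auxiliary cost. Summing over these units and using (a), we obtain

$$\sum_e\big[C_{i,e}(y_e;t_e)-C_{i,e}(x_{i,e};t_e)\big]\ \ge\ \sum_e\big[\hat C_{i,e}(y_e;p_{i,e})-\hat C_{i,e}(x_{i,e};p_{i,e})\big]\ \ge\ 0.$$

Hence no player can improve.

**Number of steps.** The initial strategies are built from $0$ by $D$ insertions in total, using the third row of the table. Each later elementary step increases $\sum_i p_i(E)$ by one, and it takes place while $L(E)\le D-1$. By (b), immediately after such a step,

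$$\sum_i p_i(E)\le D\cdot L(E)\le D(D-1).$$

So there are at most $D+D(D-1)=D^2$ elementary steps. ∎

**Running time.** Besides the elementary steps, the process makes $D$ increments of $L$. Each elementary step compares at most $m$ candidates. Testing whether a nonnegative candidate $z$ lies in $P_{f_i}$ amounts to minimizing the submodular function $U\mapsto f_i(U)-z(U)$, which takes polynomial time given a value oracle [4]. As in [7], the algorithm is therefore polynomial whenever $\delta$ is polynomially bounded. It differs from the algorithm of [7] in that its intermediate moves optimize the auxiliary costs and need not be best responses in the game.
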